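\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
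\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\title[The Fourier transform is a cluster isomorphism]{The Fourier transform of Stokes data at infinity is a cluster isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douçot and Hohl proved that the Fourier transform induces an algebraic isomorphism between varieties of Stokes data when the exponents are monomials of a single degree $>1$ with coefficients of equal modulus. We show that it induces an isomorphism of cluster varieties, and that this holds for every irregular class at infinity with slopes $>1$, with any number of levels and any ramification. When there are multiplicities, the cluster structure lives on a dense open subset which meets every isomorphism class. Since the Stokes braid need not contain a half twist, we first construct this cluster structure for all irregular classes on the affine line.
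\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic connection on the affine line is determined by its Stokes data, which record how fast its solutions grow in each direction at infinity. Once the exponents are fixed, these data are parametrised by an affine variety \cite{Boa14,BY15}. They can be viewed as a cyclic sequence of flags attached to a positive braid, and this brings in cluster algebras. Cluster charts on spaces of Stokes data are constructed in \cite{STWZ19,GK21,BT22}. When the braid contains a half twist one obtains a braid variety, whose coordinate ring is a cluster algebra \cite{CGGLSS,GLS23}.

The Fourier transform changes the rank of a connection, so it relates braids with different numbers of strands. Its effect on Stokes data was described in general by Malgrange \cite{Mal91} and T.~Mochizuki \cite{Moc18}. For exponents $az^k$ with $k>1$ and $|a|$ fixed, Douçot and Hohl \cite{DH24} derived from \cite{Moc18} an algorithm, and deduced that the Fourier transform is an algebraic isomorphism between the varieties of Stokes data. For symmetric irregular classes they later identified it with Gale duality \cite{DH26}. These two papers are the closest to ours, and both ask how the Fourier transform interacts with cluster structures. The question is close in spirit to the conjecture on Legendrian invariance of cluster structures in \cite[Conjecture~5.1]{CGGS21}.

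In this article we answer it for all connections on the affine line whose Fourier transform is again such a connection. An algebraic isomorphism, even a symplectic one, only tells us that a cluster torus is sent to some open torus. What has to be shown is that this torus can be reached by mutations from the standard tori on the other side.

\subsection*{The setting}
Let $\Theta$ be an irregular class at infinity, that is, a finite set of Galois orbits $\cir q$ of exponents $q=\sum_{\kappa>0}a_\kappa z^\kappa$, with multiplicities $m_q$. As in \cite{DH24}, let $\cE_\Theta$ be the reduced representation variety. It parametrises Stokes data of class $\Theta$ together with a basis of the formal local system at one point of each circle $\cir q$. The group $\breve H=\prod\GL_{m_q}(\C)$ acts by changing the bases.

Let $\cE^\circ_\Theta\subset\cE_\Theta$ be the open subset where the formal monodromy around each circle has nonzero leading principal minors. It meets every $\breve H$-orbit, and it is all of $\cE_\Theta$ if the multiplicities are $1$. Its points give cyclic sequences of complete flags. Fixing the positions of all these flags relative to one of them defines a \emph{Deodhar decomposition} of $\cE^\circ_\Theta$, which depends on a braid word and a base direction.

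\subsection*{Main results}
Even when all slopes are $>1$, the Stokes braids on both sides of the Fourier transform may fail to contain a half twist (\S\ref{sec:cable}). So we first need the following result.

\begin{thm}[see Theorem~\ref{thm:cluster}]\label{thm:A}
Let $\Theta$ be any irregular class at infinity with $\cE_\Theta\neq\emptyset$. Then $\cE^\circ_\Theta$ is irreducible, and its coordinate ring is a factorial upper cluster algebra of full rank. The open stratum of every Deodhar decomposition is a cluster torus.
\end{thm}

For braid varieties this recovers the known cluster tori (Remark~\ref{rem:braid}). Our main result is the following.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:B}
Let $\Theta$ be any irregular class at infinity with slopes $>1$ and $\cE_\Theta\ne\emptyset$, and let $\widehat\Theta$ be its Legendre transform. The Fourier transform lifts to an $\breve H$-equivariant algebraic isomorphism $\Phi\colon\cE_\Theta\to\cE_{\widehat\Theta}$ which restricts to a cluster isomorphism $\cE^\circ_\Theta\to\cE^\circ_{\widehat\Theta}$.

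Thus $\Phi$ matches the cluster tori, the mutations and the exchange ratios on the two sides, and it matches the cluster variables up to invertible functions. If all slopes are $\geq2$, then for suitable braid words and base directions it maps every Deodhar stratum onto a Deodhar stratum.
\end{thm}

The group $\SL_2(\C)$ acts on modules over the Weyl algebra. A generic element turns a given holonomic module, with arbitrary singularities, into a connection on the affine line. Theorem~\ref{thm:B} implies that the resulting cluster variety does not depend on this element (Corollary~\ref{cor:SL2}).

The proof does not compute Stokes matrices. Following Malgrange, we read the Stokes filtrations of the Fourier transform from the level sets of $\re(q(z)-zw)$. This construction also makes sense for functions which are not harmonic, and we use this freedom to deform the Stokes diagram. In a suitable position, the new space of solutions surjects onto the old one, and every subspace in the old flags is the image of a subspace in the new flags. The comparison of the Deodhar decompositions is then linear algebra.

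\subsection*{Outlook}
We do not prove that the upper cluster algebra of Theorem~\ref{thm:A} is generated by cluster variables when there is no half twist. Singularities at finite distance are treated only through the action of $\SL_2(\C)$, and we do not compare the structure obtained in that case with the charts of \cite{GK21} on the punctured sphere.

\subsection*{Structure of the article}
Section~\ref{sec:fronts} describes Stokes data by flags and proves that $\cE^\circ_\Theta$ is symplectic and factorial. Section~\ref{sec:cluster} constructs the cluster structure. Section~\ref{sec:morse} describes the Fourier transform by Morse theory, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:examples} contains examples.

\section{Fronts and Stokes data}\label{sec:fronts}

We use Deligne's description of Stokes data by filtrations, in the diagrammatic form of \cite{STZ17,STWZ19}.

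\subsection{Flag systems}\label{sec:flags}
Let $\partial=\R/2\pi\Z$ be the circle of directions.

\begin{defi}
A \emph{weighted front} is a smooth real function $h$ on a finite covering $\II\to\partial$, with a multiplicity for each circle of $\II$, such that the difference of two distinct local branches $h_i,h_j$ (\emph{strands}) has only simple zeros. It is a \emph{front} if all multiplicities are $1$.

A \emph{flag system} of type $h$ on a local system $V$ on $\partial$ is a family of subspaces $F(\theta,t)\subset V_\theta$, $t\in\R$, such that near each direction there is a \emph{splitting} $V=\bigoplus V_j$, with ranks given by the multiplicities, for which
\[F(\theta,t)=\bigoplus_{h_j(\theta)<t}V_j .\]
\end{defi}

Unless otherwise stated, $V$ is a vector space, viewed as a constant local system. Then $F$ is constant on each \emph{region}, that is, on each component of the complement of the strands in $\partial\times\R$. The $V_j$ glue to a local system $\gr V$ on $\II$. A \emph{framing} is a basis of $\gr V$ at one marked point of each circle.

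Over an interval where any two strands cross at most once, a flag system has a splitting and is determined by the flags at the two ends. This is the uniqueness of minimal galleries in the flag variety, and it has the following standard consequence.

\begin{lemma}\label{lem:transport}
Let $h^s$ be a smooth family of weighted fronts with a simply connected parameter space. A flag system for one value of $s$ extends uniquely to a family of flag systems whose subspaces are locally constant off the strands. This family has splittings locally in $(\theta,s)$, so $\gr V$ is independent of $s$.
\end{lemma}

\begin{proof}
Fix $s_0$, and cut $\partial$ into small intervals with no crossing of $h^{s_0}$ at their ends. For $s$ near $s_0$, two strands cross at most once in each interval, and the pairs which cross do not depend on $s$. So for all such $s$ a flag system amounts to the same data, namely flags at the ends of the intervals in prescribed relative positions. A common splitting of two consecutive flags works for all these $s$.
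\end{proof}

We call this \emph{transport} along an \emph{isotopy}. It is algebraic, since the intermediate flags of a minimal gallery depend algebraically on its ends.

The same argument applies to \emph{cables}. Let $H$ be a weighted front, and let $g$ be a weighted front over each circle of $H$, of total multiplicity equal to that of the circle. Suppose that $H+sg$ is a weighted front for $0<s\leq1$. Then a flag system of type $H+g$ is the same as a flag system of type $H$ together with a flag system of type $g$ on its graded local system.

\subsection{Stokes fronts}\label{sec:stokes}
For $R\gg0$, the functions $\re q(Re^{i\theta})$ of an irregular class $\Theta$ form a weighted front. By the Riemann--Hilbert--Birkhoff correspondence, filtering the entire solutions by their growth identifies connections of class $\Theta$ on $\mathbb A^1$ with flag systems of this type \cite{Mal91,Boa21}.

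We use the following facts from \cite{Boa14,BY15,Boa21}; see also \cite[\S3]{DH24}. The variety $\cE_\Theta$ is smooth, affine and equidimensional. It carries an algebraic family of framed flag systems on $\C^n$, where $n$ is the rank. Every framed flag system is isomorphic to exactly one member of this family, by a unique isomorphism.

To remove multiplicities, parametrise each circle $\cir q$ linearly by $u\in\R/2\pi\Z$, with the marked point at $u=0$, and replace it by $m_q$ circles carrying the functions
\begin{equation}\label{eq:refined}
\re q(Re^{i\theta})+c\sin u,\qquad c=0,\dots,m_q-1 .
\end{equation}
For $R\gg0$ this is a front $h_\Theta$, a cable of the previous one. The $m_q$ strands cross at $u=0$ and at $u=\pi$. A framing at $u=0$ is a basis of the old graded space. The two flags on either side of $u=0$ are the standard and the opposite flag of this basis, and the only condition is that they be transverse at $u=\pi$. So the framed flag systems of type $h_\Theta$ are exactly the points of $\cE^\circ_\Theta$.

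\subsection{A symplectic form}\label{sec:form}
Until the end of Section~\ref{sec:cluster}, we assume that $\cE=\cE_\Theta^\circ$ is nonempty and that $n\geq2$. (For $n=1$ it is a point.) Transport $h_\Theta$ to a \emph{generic} front, with only double crossings, lying over distinct directions, and with no marked point over these directions. Let $l$ be the number of crossings and $m$ the number of circles, and put $N=\binom n2$. A flag system is now a sequence of complete flags $F_0,F_1,\dots,F_l=F_0$, where $F_{j-1}$ and $F_j$ differ exactly in one prescribed dimension. The list of these dimensions is the \emph{braid word}.

Let $\widetilde\cE$ be the variety of framed flag systems on $\C^n$. Moving the framing forward trivialises $\gr V$ on each circle cut at its marked point. Choose bases (\emph{frames}) $g_j$ adapted to $F_{j-1}$ and $F_j$ and inducing this trivialisation, and put
\begin{equation}\label{eq:omega}
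\omega=\sum_{j\in\Z/l}[g_j,g_{j+1}],\qquad [g,g']=\tr(dg\,g^{-1}\wedge dg'\,g'^{-1}).
\end{equation}
Formulas of this kind are familiar from \cite{Boa14,Mel19}.

\begin{lemma}\label{lem:omega}
We have $\widetilde\cE\cong\GL_n\times\cE$ and $\dim\cE=l+m-n^2$. The form $\omega$ descends to a nondegenerate $2$-form on $\cE$.
\end{lemma}

\begin{proof}
Let $\fb_j$ be the Borel subalgebra of $F_j$ and $\fu_j$ its nilradical. Let $\fc_j\subset\fb_j$ consist of the elements whose diagonal entries vanish, except on strands with a marked point between crossings $j$ and $j+1$. Its orthogonal $\fc_j^\perp$ for the trace form consists of the elements of $\fb_j$ whose diagonal entries vanish on those marked strands. If $x\in\bigcap\fc_j^\perp$, then $1+x$ is a framed automorphism, so $x=0$. Hence
\begin{equation}\label{eq:span}
\textstyle\sum_j\fc_j=\mathfrak{gl}_n .
\end{equation}
A tangent vector to the space of all tuples of frames is a tuple $\xi_j=\dot g_jg_j^{-1}$ with $\xi_{j+1}-\xi_j\in\fc_j$. By \eqref{eq:span} this space is smooth of dimension $lN+m$. Each $g_j$ is unique up to a group with Lie algebra $\fu_{j-1}\cap\fu_j$, of dimension $N-1$. So $\widetilde\cE$ is smooth of dimension $l+m$. The bijective morphism $\GL_n\times\cE\to\widetilde\cE$ of smooth equidimensional varieties is therefore an isomorphism.

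Expanding \eqref{eq:omega} gives
\begin{equation}\label{eq:omega2}
\omega(\xi,\eta)=\sum_j\tr(\xi_j\eta_{j+1}-\eta_j\xi_{j+1})=\sum_j\tr\big((\xi_j+\xi_{j+1})(\eta_{j+1}-\eta_j)\big).
\end{equation}
This is invariant under simultaneous conjugation. It vanishes if $\xi_j$ is independent of $j$, or if $\xi_j\in\fu_{j-1}\cap\fu_j$ for all $j$. So $\omega$ descends to $\cE$.

Suppose that $\xi$ lies in the kernel. The differences $\eta_{j+1}-\eta_j\in\fc_j$ are arbitrary with sum zero. So after subtracting a constant from the $\xi_j$ we have $\xi_j+\xi_{j+1}\in\fc_j^\perp$. It follows that $\xi_j\in\fb_{j-1}\cap\fb_j$. The diagonal entries of the $\xi_j$ are constant along each cut circle, and they change sign at the marked point. Hence they vanish, and $\xi_j\in\fu_{j-1}\cap\fu_j$.
\end{proof}

We also need a description of $\omega$ that does not mention the front. It is a variant of the classical interpretation of the cup product as a second-order obstruction \cite{Gol84}. Let $\Lambda$ be the exterior algebra on $\eps_1,\eps_2$. Every $G\in\GL_n(\Lambda)$ can be written uniquely as
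\[G=(1+\xi\eps_1+\eta\eps_2+\zeta\eps_1\eps_2)\,g\]
with complex matrices $g,\xi,\eta,\zeta$, and we put $\tau(G)=\tr\zeta$. A framed flag system of free right $\Lambda$-modules determines, by reduction modulo $\eps_2$ and modulo $\eps_1$, two tangent vectors $\xi,\eta$ at a point of $\cE$.

\begin{lemma}\label{lem:tau}
Every pair $(\xi,\eta)$ arises in this way. If $\mu_1,\dots,\mu_m\in\Lambda^\times$ are the monodromies of $\gr V$, then $\omega(\xi,\eta)=\sum_c\tau(\mu_c)$. In particular, $\omega$ is invariant under transport.
\end{lemma}

\begin{proof}
We look for frames $G_j$ with components $g_j,\xi_j,\eta_j,\zeta_j$. The conditions on the $\zeta_j$ prescribe $\zeta_{j+1}-\zeta_j$ modulo $\fc_j$, and they can be solved by \eqref{eq:span}. A direct computation gives
\[\tau(G_j^{-1}G_{j+1})=\tr\zeta_{j+1}-\tr\zeta_j-\tr(\xi_j\eta_{j+1}-\eta_j\xi_{j+1}).\]
The sum over $j$ is $-\omega(\xi,\eta)$. On the other hand, $G_j^{-1}G_{j+1}$ is triangular up to reordering the bases. Its diagonal entries are $\mu_c^{-1}$ at the marked points and $1$ elsewhere, so the same sum is $-\sum_c\tau(\mu_c)$.
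\end{proof}

\subsection{Factoriality}
The next proof uses the reconstruction of Stokes filtrations from recessive and subdominant solutions, for which see \cite{DH26} and the references there.

\begin{prop}\label{prop:UFD}
The variety $\cE$ is irreducible and $\Pic\cE=0$.
\end{prop}

\begin{proof}
Let $Y$ be the variety of unframed flag systems on $\C^n$. We claim that $Y$ is obtained from a point by repeatedly passing to Grassmann bundles and to open subsets, the tautological bundles being subquotients of the flags. Granting this, $Y$ is irreducible and $\Pic Y$ is generated by the graded lines of the flags. These become trivial on the torus bundle $\widetilde\cE\to Y$, and $\Pic Y\to\Pic\widetilde\cE$ is onto. So $\widetilde\cE$ is irreducible with trivial Picard group, and so is its factor $\cE$.

Add the terms of \eqref{eq:refined} in order of decreasing degree. This exhibits $h_\Theta$ as an iterated cable. It therefore suffices to prove the claim, in families, for flag systems on a given local system on a circle whose strands on the universal cover are $\re(ae^{i\nu\theta})$, with $\nu>0$ fixed and $a$ in a finite subset of $\C$. The deck group acts on this subset by rotations. By an equivariant isotopy we may assume that $|a|=1$ for all $a\neq0$.

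Above each minimum of a nonzero strand lies a subspace $L$, and below each maximum lies a subspace $K$. For $t<0$, the space $F(\theta,t)$ is the direct sum of the $L$ at the nearest minima of the strands passing below $(\theta,t)$. Indeed, these minima are consecutive. If there are at least two, the first and last of these strands cross on the lower boundary of the region, so its subspace is the sum of two smaller ones, and we conclude by induction. Dually, for $t>0$ the space $F(\theta,t)$ is an intersection of spaces $K$.

Conversely, take periodic families of subspaces $L$ and $K$, and define $F$ by these formulas. It is increasing in $t$ if and only if
\begin{equation}\label{eq:incidence}
L\subset K\quad\text{whenever the minimum and the maximum are at distance }<\pi/\nu .
\end{equation}
The other conditions for a flag system are open: the dimensions must be correct, and the flags must be transverse at the crossings.

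In a flag system, the $L$ occurring in \eqref{eq:incidence} for a given $K$ are linearly independent. Indeed, they are among the summands of $F(\theta,0)$ and $F(\theta+\pi/\nu,0)$ for a suitable generic $\theta$. These two spaces meet trivially, because any two strands cross exactly once in between. So we may first choose the $L$ in an open subset of a product of Grassmannians, then choose each $K$ in a Grassmann bundle, and finally impose open conditions.
\end{proof}

\section{The cluster structure}\label{sec:cluster}

We follow an idea of Galashin, Lam, Sherman-Bennett and Speyer \cite{GLS23}: the cluster variables are the equations of the divisors outside a Deodhar torus, and the exchange matrix is read from a $2$-form.

\subsection{Seeds from tori}\label{sec:seeds}
A \emph{torus} in $\cE$ is an open subset $T\cong(\C^*)^d$, where $d=\dim\cE$. Its complement is a union of prime divisors $D_1,\dots,D_p$, which have equations $x_1,\dots,x_p$ by Proposition~\ref{prop:UFD}. Adding a basis $x_{p+1},\dots,x_d$ of $\cO(\cE)^\times/\C^*$ gives coordinates on $T$. In particular $p$ does not depend on $T$, so \emph{no torus is properly contained in another}.

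We call $\omega$ \emph{log-canonical} on $T$ if $\omega=\frac12\sum\omega_{ij}\dlog x_i\wedge\dlog x_j$ for a skew-symmetric rational matrix $(\omega_{ij})$. This matrix is then invertible. Let $B=(b_{jk})$ be the $d\times p$ matrix whose $k$-th column is the primitive integer vector positively proportional to $(\omega_{jk})_j$. It has full rank and its principal part is skew-symmetrisable. The monomials $\chi_k=\prod_jx_j^{b_{jk}}$ are the \emph{exchange ratios}.

\begin{prop}\label{prop:seed}
Suppose that $\omega$ is log-canonical on $T$. After multiplying the $x_j$ by constants, $\cO(\cE)$ is the upper cluster algebra of the seed $(x,B)$, with $x_{p+1},\dots,x_d$ frozen and inverted.
\end{prop}

\begin{proof}
Since $\omega$ is regular, its residue along $D_k$ vanishes, so $\chi_k$ is constant on $D_k$. As $B$ has full rank, we can rescale the $x_j$ so that $\chi_k=-1$ on $D_k$ for every $k$.

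Fix $k$, and complete $y_1=\chi_k$ to a basis $y_1,\dots,y_{d-1}$ of the Laurent monomials in the $x_j$ with $j\neq k$. Write $1+y_1=x_k^av$, with $a\geq1$ and $v$ invertible at the generic point of $D_k$. The nowhere vanishing form $\omega^{d/2}$ is a constant multiple of
\[\dlog x_k\wedge\dlog y_1\wedge\dots\wedge\dlog y_{d-1}=x_k^{a-1}y_1^{-1}\,dx_k\wedge dv\wedge\dlog y_2\wedge\dots\wedge\dlog y_{d-1}.\]
So $a=1$, and $v,y_2,\dots,y_{d-1}$ are algebraically independent on $D_k$.

The abstract torus $T_k$ with coordinates $v,y_1,\dots,y_{d-1}$ is the mutation of $T$ at $k$. We have just shown that its divisor $\{y_1=-1\}$ defines the same valuation as $D_k$. Its other prime divisors are divisors of $T$. Hence $\cO(T)\cap\bigcap_k\cO(T_k)$ is the ring of rational functions without poles on $\cE$, which is $\cO(\cE)$. For a seed of full rank this intersection is the upper cluster algebra \cite[Corollary~1.9]{BFZ05}.
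\end{proof}

By the Laurent phenomenon, every seed obtained by mutations defines a torus in $\cE$, called a \emph{cluster torus}. A regular function which is a Laurent monomial in such a seed has nonnegative exponents in the mutable variables, because it is also a Laurent polynomial in the adjacent seeds. Hence mutable cluster variables are prime, and the exchange ratios of every seed are primitive monomials. The relation between $\omega$ and $B$ is preserved by mutation \cite{GSV05}. So every seed is recovered from its torus and $\omega$, up to multiplying the mutable variables by invertible functions and changing the basis of the latter.

\begin{defi}
A \emph{cluster isomorphism} is an isomorphism which preserves $\omega$ and maps one cluster torus onto a cluster torus.
\end{defi}

By the above, such a map matches all cluster tori, mutations and exchange ratios, and it matches the cluster variables up to invertible functions. These are the properties of a quasi-isomorphism in the sense of \cite{Fra16}.

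\begin{lemma}\label{lem:recognise}
Let $T$ be a cluster torus and $T'$ any torus. Suppose that a nonconstant rational function $y$ is invertible on $T$ and on $T'$, and constant on $T'\setminus T$. Then $T'$ is a cluster torus.
\end{lemma}

\begin{proof}
Let $\chi$ be a root of $y$ of maximal order in the function field. Then $\chi$ is a constant times a primitive monomial both on $T$ and on $T'$, and it is locally constant on $T'\setminus T$. Using only these properties, we argue by induction on the number of divisors $D_k$ of $T$ which meet $T'$. If there is none, then $T'\subset T$ and so $T'=T$.

Suppose that $D_k$ meets $T'$. Then $\chi$ does not involve $x_k$, and it has a constant value $\zeta$ on $D_k\cap T_k=\{\chi_k=-1\}$. So $\chi$ is a constant times $\chi_k^{\pm1}$, which is a primitive monomial on $T_k$. The complement of $T_k$ consists of the $D_j$ with $j\ne k$, and of the closure $D_k'$ of $\{\chi=\zeta\}\cap T$. The set $\{\chi=\zeta\}\cap T'$ is irreducible, so it equals $D_k\cap T'$. Thus $D'_k$ misses $T'$, and the induction hypothesis applies to $T_k$.
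\end{proof}

\subsection{Deodhar decompositions}
Extend the flags $F_j$ periodically to $j\in\Z$. A \emph{zigzag} is a chain of intervals $[a_0,b_0]\subset\dots\subset[a_l,b_l]$ with integer ends and $b_i-a_i=i$. It is a \emph{fan} if $a_i$ is constant. Its \emph{strata} are the nonempty subsets of $\cE$ on which the relative positions of all pairs $(F_{a_i},F_{b_i})$ are fixed. Since $\cE$ is irreducible, exactly one stratum is open. Such decompositions go back to \cite{Deo85}; see \cite{Mel19,Su21} for character varieties. Zigzags are a cyclic version of the double braid words of \cite{GLS23}.

\begin{lemma}\label{lem:strata}
The open stratum of a zigzag is a torus. The number of strata depends only on the variety $\cE$. For a fan, $\omega$ is log-canonical on the open stratum.
\end{lemma}

\begin{proof}
Since $\cE$ is affine and $\Pic\cE=0$, we may assume that $F_{a_0}$ is the standard flag in the family over $\cE$. The part of $\widetilde\cE$ where $F_{a_0}$ is standard is then the product of $\cE$ with a Borel subgroup.

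Over a stratum $S$, choose the flags in the order given by the zigzag. Each new flag varies in $\C$, in $\C^*$ or in a point, according as the length of the relative position increases, stays the same or decreases. The first and last positions are trivial, so increases and decreases occur the same number $e$ of times. All these bundles are trivial, by induction. Including the framing, we get
\[S\times(\C^*)^n\times\C^N\cong(\C^*)^{l+m-2e}\times\C^e .\]
So $S$ has Hodge--Deligne polynomial $(\mathsf q-1)^{d-2b}\mathsf q^b$, where $b=e-N$. These polynomials are linearly independent for distinct $b$. Hence the number of strata is determined by the polynomial of $\cE$.

For the open stratum $T$ we have $b=0$, so the units of $\cO(T)$ generate a Laurent polynomial ring in $d$ variables. On the right-hand side above, the subring generated by the units is algebraically closed in the whole ring. The same then holds for $T$, and so $T$ is a torus.

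Now take the fan at $0$. To a polygon of frames on $T$, attach the sum of the brackets \eqref{eq:omega} along its sides. This sum is additive under subdivision, and it is unchanged if all frames are multiplied on the left by one matrix-valued function. If all frames are adapted to one flag, we may thus assume that they are triangular, and the sum is log-canonical.

Choose frames $f_j$ on $T$ adapted to $F_0$ and $F_j$, with $f_l=f_0$. The polygon $(g_1,\dots,g_l)$ is subdivided into the polygon $(f_1,\dots,f_l)$, the triangles $(g_j,g_{j+1},f_j)$ and the triangles $(f_{j-1},g_j,f_j)$. Only the last ones have no common flag. In such a triangle, replacing a frame by another one adapted to the same two flags changes the sum by two triangles with a common flag. In the frame $f_{j-1}$ the flags $F_0$ and $F_{j-1}$ are constant. We can make $F_j$ constant too, by an elementary matrix in the case $\C$ and by a diagonal matrix in the case $\C^*$. All three frames can then be replaced by constant ones, for which the sum is zero.
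\end{proof}

\begin{thm}\label{thm:cluster}
The ring $\cO(\cE^\circ_\Theta)$ is a factorial upper cluster algebra of full rank. The open strata of all zigzags, for all isotopies from $h_\Theta$ to a generic front, are cluster tori of this one structure.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:seed} to the open stratum of one fan. It remains to prove the second statement.

Consider two zigzags which differ only in passing from $[a,b]$ to $[a-1,b+1]$, the first through $[a-1,b]$ and the second through $[a,b+1]$. Let $T,T'$ be their tori, and assume that $T$ is a cluster torus. Let $W\supset T\cup T'$ be the open set where the positions for the common intervals are generic. The flags $P=F_a$ and $P'=F_{a-1}$ are distinct members of a pencil, and so are $Q=F_b$ and $Q'=F_{b+1}$. The relative position of the two pencils is constant on $W$. It is a double coset of the symmetric group with four or two elements.

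In the first case each pencil has a distinguished member, and the position of a pair of flags, one from each pencil, records which of the two are distinguished. So the positions of $(P,Q)$ and $(P',Q')$ determine those of $(P',Q)$ and $(P,Q')$, and $T=T'=W$.

In the second case the two pencils are canonically identified, and the position of a pair records whether the two points coincide. Suppose that one of the equalities $P=Q$, $P'=Q'$, $P'=Q$, $P=Q'$ holds on all of $W$. Then $T$ or $T'$ equals $W$, so $T=T'$. Otherwise the cross-ratio
\[y=\frac{(P-Q)(P'-Q')}{(P-P')(Q-Q')}=1+\frac{(P-Q')(P'-Q)}{(P-P')(Q-Q')}\]
is invertible on $W$. It equals $1$ on $T'\setminus T$ and differs from $1$ on $T\cap T'$. So either $T'=T$ or Lemma~\ref{lem:recognise} applies. In all cases $T'$ is a cluster torus.

The first and the last interval of a zigzag impose no condition, so they can be changed freely. Together with the move just treated, this connects all zigzags of a given front.

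Finally, by the proof of Lemma~\ref{lem:transport}, transport between generic fronts is a composition of cyclic relabellings and of replacements of a reduced subword by another reduced word for the same permutation. For such a replacement, take a zigzag through the interval of the subword. The positions inside this interval are forced, so the torus does not change.
\end{proof}

\begin{rem}\label{rem:braid}
Suppose that the braid word is $\beta\Delta$, with $\Delta$ a half twist. The two flags at the ends of $\Delta$ are transverse. So a flag system with a basis of each graded line of $F_0$ is the same as a point of the braid variety $X(\beta)$, and $X(\beta)\cong\cE\times(\C^*)^{n-m}$. By \cite{GLS23}, $\cO(X(\beta))$ is a cluster algebra of full rank, equal to its upper cluster algebra, and its initial torus is the preimage of the torus of a fan. The proof of Lemma~\ref{lem:recognise} applies to any factorial upper cluster algebra of full rank, and adjacent cluster tori satisfy its hypothesis with $y=\chi_k$. Hence the two structures have the same cluster tori. The structure of \cite{GLS23} agrees with that of \cite{CGGLSS} by \cite{CGGSSS}.
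\end{rem}

\section{The Fourier transform and Morse theory}\label{sec:morse}

We use the Fourier transform with kernel $e^{-zw}$ and write $z=re^{i\theta}$, $w=Re^{i\vartheta}$.

\subsection{Phases}
A \emph{phase} is a smooth function $f$ on $[r_0,\infty)\times\II$ such that each $f(r,\cdot)$ is a weighted front. Fix a semialgebraic $C^2$ cutoff $\varrho\geq0$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For each sheet $j$ put
\[\varphi_j(z,w)=\varrho(r/r_0)f_j(r,\theta)-\re(zw).\]
Take a flag system on $V$ of type $f(r_0,\cdot)$ and transport it to all radii. Let $\cG_{w,t}$ be the quotient of the constant sheaf $V$ on $\C$ which is given in any local splitting by
\[\cG_{w,t}=\bigoplus_j(V_j)_{\{\varphi_j(\cdot,w)\geq t\}} .\]

\begin{defi}
A phase is \emph{hyperbolic} at radius $R$ if the following hold.
\begin{itemize}
\item[(H1)] As $r\to\infty$, the norm $|d_z\varphi_j|$ and the absolute values of the critical values of $\theta\mapsto\varphi_j(re^{i\theta},w)$ tend to infinity, uniformly for $|w|\leq R$.
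\item[(H2)] For $|w|=R$, the critical points of $\varphi_j(\cdot,w)$ are nondegenerate saddles with $r>2r_0$.
\item[(H3)] Their critical values, as functions of $\vartheta$, form a weighted front $\widehat h$.
\end{itemize}
In a \emph{hyperbolic family} we require \textup{(H1)} to be uniform in the parameter.
\end{defi}

\begin{lemma}\label{lem:morse}
For a hyperbolic phase, $\widehat V=H^1_c(\C,\cG_{w,t})$ is independent of $\vartheta$ and of $t\ll0$, and
\[\widehat F(\vartheta,t)=\ker\big(\widehat V\to H^1_c(\C,\cG_{w,t})\big)\]
is a flag system of type $\widehat h$. Its graded space at a critical value is the fibre of $\gr V$ at the critical point, tensored with the orientation line of the descending direction. This construction is a linear functor, and it commutes with transport in hyperbolic families. It also applies to flag systems of free modules over $\cO(\cE)$ or $\Lambda$, and it commutes with base change.
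\end{lemma}

\begin{proof}
Recall that a proper direct image is locally constant if no nonzero covector of the microsupport vanishes on the fibres \cite[Propositions~5.4.4, 5.4.5]{KS90}. Here the microsupport is read from a local splitting.

For bounded $t$, choose $\rho$ such that $t$ is not a critical value on any circle $r\geq\rho$. The direct image of $\cG_{w,t}$ on $[\rho,\infty)$ is then constant, so $\{r\geq\rho\}$ contributes nothing to $R\Gamma_c$. Applying the same criterion to the disc $r<\rho$ shows that $R\Gamma_c(\C,\cG_{w,t})$ is locally constant in $w$, $t$ and any further parameter, as long as $t$ is not a critical value of some $\varphi_j(\cdot,w)$. For $t\ll0$ this holds on the whole disc $|w|\leq R$.

Let $t$ cross a critical value attained at a single point, on the sheet $j$. The change in $R\Gamma_c$ is local at that point \cite[\S5.4]{KS90}. The other sheets contribute nothing. By the Morse lemma, the sheet $j$ contributes $V_j$, twisted by the orientation line, in degree $1$.

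Next, $R\Gamma_c(\C,\cG_{w,t})=0$ for $t\gg0$. Indeed, the sheaf on $\C\times\R_t$ has no compactly supported cohomology, because along each $t$-line it is a sum of constant sheaves on closed half-lines. Its direct image on $\R_t$ is constant on the intervals $(-\infty,t_1],(t_1,t_2],\dots$ cut out by the critical values. Only the last interval, which is open, could contribute, so the stalk there vanishes. By descending induction on $t$, the cohomology lies in degree $1$ and $\widehat F(\vartheta,\cdot)$ has the stated graded pieces.

It remains to find splittings where several critical values coincide. The corresponding critical points $z_a$ are distinct by (H3), since the $\vartheta$-derivative of a critical value is $\im(z_aw)$. Add to all the $\varphi_j$ small multiples of bump functions with disjoint supports, equal to $1$ near the $z_a$. The critical values then move independently, and we get a subspace $\widehat F_S$ for every set $S$ of these points, increasing with $S$. By locality, $\widehat F_{\{a\}}/\widehat F_\emptyset\to\widehat F_{S\cup\{a\}}/\widehat F_S$ is an isomorphism for $a\notin S$. So lifts of the spaces $\widehat F_{\{a\}}/\widehat F_\emptyset$ give a splitting.

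The same argument works for modules. Base change follows from the projection formula, since all stalks and cohomology groups are free.
\end{proof}

\subsection{Homogeneous phases}

\begin{lemma}\label{lem:homog}
Let $p>1$, and let $h$ be a weighted front with
\begin{equation}\label{eq:hyp}
p\,h\,(h''+ph)<(p-1)h'^2 .
\end{equation}
The critical points of $r^ph_j(\theta)-\re(zw)$ with $|w|=R$ are nondegenerate saddles. There is one on each ray of each sheet, and $\vartheta$ has positive derivative with respect to $\theta$. The critical values form a weighted front whose strands have simple zeros.
\end{lemma}

\begin{proof}
The Hessian determinant of $r^ph$ is $(p-1)r^{2p-4}\big(ph(h''+ph)-(p-1)h'^2\big)<0$. The gradient is homogeneous and nonzero, and it equals $\bar w$ at a critical point. This gives the first two statements. By Euler's identity the critical value is $(1/p-1)\re(zw)$, and its $\vartheta$-derivative is $\im(zw)$. So its $1$-jet is nonzero and determines $z$. If two sheets had the same $1$-jet, they would have the same gradient at the same point $z$, and the two strands of $h$ would be tangent.
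\end{proof}

We call a front \emph{hyperbolic} if \eqref{eq:hyp} holds with $p=2$. An isotopy of hyperbolic fronts $h$ gives a hyperbolic family of phases $r^2h$ once $r_0/R$ is small, and decreasing $r_0$ further changes nothing. So every hyperbolic front has a \emph{conic transform} $F\mapsto\widehat F$, which commutes with transport along such isotopies.

\subsection{From exponents to homogeneous phases}
In the rest of this section, all slopes of $\Theta$ are $\geq2$. Let $Q_j(r,\theta)$ be the strands \eqref{eq:refined} at radius $r$, with leading terms $r^{k_j}H_j(\theta)$. Put $\rho_j=R^{1/(k_j-1)}$ and
\[f^s_j(r,\theta)=(r/\rho_j)^{2s}\,Q_j(r^{1-s}\rho_j^s,\theta),\qquad0\leq s\leq1 .\]
Thus $f^0_j=Q_j$, and $f^1_j=r^2h_j$ with
\begin{equation}\label{eq:conic}
h_j=\rho_j^{k_j-2}(H_j+g_j),\qquad g_j\to0\text{ in }C^\infty\text{ as }R\to\infty .
\end{equation}

\begin{lemma}\label{lem:interpolate}
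For $R\gg r_0\gg0$, the $f^s$ form a hyperbolic family of phases, and \eqref{eq:conic} is a hyperbolic front. The same holds, with multiplicities, if the terms $c\sin u$ are omitted.
\end{lemma}

\begin{proof}
Fix a sheet and drop the index. Put $z=\rho\zeta$ and $p=2s+(1-s)k\in[2,k]$. Then $f^s=\rho^k|\zeta|^p(H+e)$, where $e$ and its derivatives in $(\log r,\theta)$ are $O((r^{1-s}\rho^s)^{-\delta})$ for some $\delta>0$.

We first check that $f^s(r,\cdot)$ is a front. Sheets of equal slope are, up to a common factor, strands of $h_\Theta$ at a radius $\geq r_0$. For slopes $k>k'$, the ratio of the amplitudes $\rho^k|\zeta|^p$ is $r^{(k-k')(1-s)}R^{\gamma s}$, with $\gamma=\frac1{k'-1}-\frac1{k-1}>0$. This ratio is uniformly large, and $H$ has simple zeros, so these strands are also transverse.

Condition (H1) holds because $p\geq2$. The norm $|df^s|$ is comparable to $R|\zeta|^{p-1}$, and $|d(\varrho f^s)|=o(R)$ for $r\leq2r_0$. So for $|w|=R$ the critical points lie in a fixed compact annulus of the $\zeta$-plane. There, uniformly in $s$,
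\[\rho^{-k}\varphi\longrightarrow|\zeta|^pH(\theta)-\re(\zeta e^{i\vartheta})\quad\text{in }C^\infty\text{ as }R\to\infty .\]
Since $H''=-k^2H$ and $p<k^2$, the function $H$ satisfies \eqref{eq:hyp}. Lemma~\ref{lem:homog} now gives (H2), and we also see that \eqref{eq:conic} is hyperbolic.

For (H3), consider two critical values. If the slopes differ, their scales $R^{k/(k-1)}$ have unbounded ratio, and the larger one has simple zeros. If the slopes agree, Lemma~\ref{lem:homog} applies to the limit, unless both the leading terms and the limiting critical points coincide. In that last case the difference of the critical values is
\[\int_0^1(f_i^s-f_j^s)(z_\lambda)\,d\lambda,\]
where $z_\lambda$ is the critical point of $\lambda\varphi_i+(1-\lambda)\varphi_j$. Let $ar^\kappa\cos(\nu\theta+\alpha)$, with $\nu>0$, be the leading term of $Q_i-Q_j$. Divided by $\rho^\kappa$, the integral converges in $C^1$ to $a|\zeta|^{2s+(1-s)\kappa}\cos(\nu\theta+\alpha)$, evaluated at the limiting critical point. This function of $\vartheta$ has simple zeros.
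\end{proof}

The link with connections is the following theorem of D'Agnolo, Kashiwara and Schapira, which is a sheaf-theoretic form of the method of \cite{Mal91}.

\begin{thm}[{\cite{DK16,KS16}; see \cite[\S\S1.9--1.13]{DK18}}]\label{thm:KS}
Let $M$ be a connection on $\mathbb A^1$, and let $\cG$ be defined by its Stokes data and the phase $\re q$. The enhanced solution complex of $M$ is the enhanced ind-sheaf associated with the sheaf $\cG_{0,-t}$ on $\C\times\R$. That of its Fourier transform is associated with the direct image whose stalk at $(w,t)$ is $R\Gamma_c(\C,\cG_{w,-t})[1]$, functorially in $M$.
\end{thm}

\begin{prop}\label{prop:Phi}
The Fourier transform lifts to an $\breve H$-equivariant isomorphism $\Phi\colon\cE_\Theta\to\cE_{\widehat\Theta}$. It maps $\cE^\circ_\Theta$ onto $\cE^\circ_{\widehat\Theta}$ and preserves $\omega$. Up to transport on both sides, its restriction to $\cE^\circ_\Theta$ is the conic transform of the front \eqref{eq:conic}.
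\end{prop}

\begin{proof}
For the phase $\re q$, the critical values are the real parts of the Legendre transforms of the exponents, up to bounded terms. Apply Lemma~\ref{lem:morse} at all large radii. Over a small sector without Stokes directions, the direct image in Theorem~\ref{thm:KS} is a direct sum of constant sheaves on the sets $\{t+\widehat h_j\geq0\}$. So $\widehat F$ is the Stokes filtration of the Fourier transform.

The lemma also identifies the graded local systems up to a sign twist, along an orientation-preserving diffeomorphism of circles. Since the Fourier transform is an equivalence of categories, we obtain an equivariant bijection $\Phi$. It changes the formal monodromies only by signs, so it maps $\cE^\circ_\Theta$ onto $\cE^\circ_{\widehat\Theta}$.

Now add the bounded terms $c\sin u$ to the phase. This does not change $\widehat F(\vartheta,t)$ when $t$ is far from the critical values. It splits each critical value into $m_q$ values, and the local computation at the saddle shows that the resulting flag on the graded space is the given flag on $\gr V$ at the critical point. For large $R$, the new front of critical values is isotopic to $h_{\widehat\Theta}$ by linear interpolation. Hence $\Phi|_{\cE^\circ_\Theta}$ is the transform for the phase $f^0$. By Lemma~\ref{lem:interpolate} it is also the transform for $f^1$, up to transport.

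Taking coefficients in $\cO(\cE^\circ_\Theta)$ shows that this restriction is a morphism. It is bijective, so it is an isomorphism. The $\breve H$-translates of $\cE^\circ_\Theta$ cover $\cE_\Theta$, so $\Phi$ is an isomorphism. Finally, take coefficients in $\Lambda$. Since $\tau(-\mu)=\tau(\mu)$, Lemma~\ref{lem:tau} shows that $\Phi$ preserves $\omega$.
\end{proof}

\section{The cluster isomorphism}\label{sec:main}

\subsection{A normal form}
Let $J_\pm=\pm(\pi/6,5\pi/6)\subset\partial$. These two arcs are antipodal. The next lemma is the reason for assuming that the slopes are $\geq2$.

\begin{lemma}\label{lem:normal}
The front \eqref{eq:conic} is isotopic, through hyperbolic fronts, to a generic front such that:
\begin{itemize}
\item[(N1)] all strands are positive outside $J_+\cup J_-$;
\item[(N2)] all strands are negative at $\pm\pi/2$, and each has exactly two zeros in $J_+$;
\item[(N3)] all crossings have negative height.
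\end{itemize}
\end{lemma}

\begin{proof}
All conditions are $C^2$-open. So we may work with $C^2$ functions, and smooth them and make them generic at the end.

\emph{Reduction to one circle.} We can shrink the $g_j$ in \eqref{eq:conic} by a common factor. A thin enough cable follows any isotopy of the leading terms through hyperbolic fronts. Its internal crossings can be moved into any small arc of the circle which carries it, by reparametrisation. So it suffices to treat the leading terms.

Order their circles by increasing slope, and by increasing amplitude for equal slopes. Multiplying them by factors which increase in this order is an isotopy. So we may make the ratios of consecutive amplitudes as large as we like. Hyperbolic strands have simple zeros, so we can then deform each circle separately. A circle crosses the earlier ones only near its own zeros.

\emph{Moving the zeros.} Consider a circle $k^{-1}\cos(k\theta+\alpha)$, with $k=b/a$ in lowest terms, so that $b\geq2a$. The arcs where it is nonnegative project to intervals $[x_i,y_i]\subset\R$, $i\in\Z$, and replacing $i$ by $i+b$ translates them by $2\pi$. On its strand, arc $i$ is followed by arc $i+a$. Consider all such periodic sequences with
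\[x_i<x_{i+1},\qquad y_i<y_{i+1},\qquad0<y_i-x_i\leq\tfrac{2\pi}3,\qquad0<x_{i+a}-y_i\leq\tfrac{2\pi}3 .\]
They form a convex set which contains the initial sequence. To each of them attach the function $h$ equal to $\pm\frac L\pi\sin\frac{\pi(\theta-\theta_0)}L$ between consecutive zeros $\theta_0$ and $\theta_0+L$ of a strand.

This function is $C^2$, and it is hyperbolic because $(\pi/L)^2>2$. It satisfies $h'^2+(\pi/L)^2h^2=1$. So a tangency at nonzero height would force two arcs to have the same ends, and a tangency at height zero would force $x_i=x_j$ or $y_i=y_j$ with $i\neq j$. Thus $h$ is a front.

We move to the following position, where $0<\eta_1<\dots<\eta_a\ll\delta\ll1$:
\[[x_i,y_i]=\eta_i+[-\tfrac\pi4-\delta,\tfrac\pi4+\delta],\qquad[x_{a+i},y_{a+i}]=\pi+[x_i,y_i]\qquad(1\leq i\leq a).\]
The other $b-2a$ intervals are short, close to $3\pi/2$, and do not contain $3\pi/2$. We take all these short intervals, for all circles, pairwise disjoint. We let $\delta$ increase with the circle, and take the $\eta_i$ much smaller than the differences between the $\delta$'s. Then (N1) and (N2) hold. At the zeros of a circle all earlier circles are negative, so crossings between different circles have negative height.

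\emph{The remaining crossings.} The only crossings at nonnegative height are now between strands of one circle, near $0$ and $\pi$. Over $I=[-\pi/8,9\pi/8]$ these strands are translates $h_0(\theta-\eta_i)=h_0(\theta)+e_i(\theta)$ of one function. Fix a diffeomorphism $\phi$ of $I$ which is the identity near the ends and maps a small neighbourhood of $\pi/2$ onto a neighbourhood of $[0,\pi]$. Deform $e_i$ to $e_i\circ\phi$ along an isotopy from the identity to $\phi$. For small $\eta_i$ the $e_i$ are $C^2$-small, so the front stays hyperbolic. These crossings end up near $\pi/2$, and (N3) holds.
\end{proof}

\subsection{Computing the conic transform}
For a continuous function $\kappa$ on $\partial$, let $F_{<\kappa}$ be the subsheaf of $V$ with stalks $F(\theta,\kappa(\theta))$.

\begin{lemma}\label{lem:circle}
For the conic transform of a hyperbolic front,
\[\widehat V=\ker\big(H^1(\partial,F_{<0})\to H^1(\partial,V)=V\big).\]
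For $t>0$, the space $\widehat F(\vartheta,t)$ is the intersection of $\widehat V$ with the image of $H^1(\partial,F_{<\kappa})$, where
\[\kappa(\theta)=-\min\big(0,\re(we^{i\theta})\big)^2/4t .\]
\end{lemma}

\begin{proof}
For a given $t\neq0$ the cutoff has no effect if $r_0$ is small, so we may take $\varphi_j=r^2h_j-r\re(we^{i\theta})$. Compactify $\C$ to a disc with boundary $\partial$, and extend $\cG_{w,t}$ by zero. Let $\cW$ be the subsheaf of $V$ which equals $V$ in the interior and $F_{<0}$ on the boundary. Its $H^1$ is the stated kernel, and it maps onto every $\cG_{w,t}$.

For $t<0$ the kernel of this map vanishes near the origin. Consider its direct image along the rays. The sheet $j$ meets a ray in an open interval if $0\leq h_j<\max(0,\re(we^{i\theta}))^2/4|t|$, and otherwise in a half-open or empty one. For $t\ll0$, the directions satisfying this inequality form small half-open intervals at some of the zeros of $h_j$. Near them we have splittings, so the kernel has no cohomology. Hence $\widehat V=H^1(\cW)$.

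For $t>0$ the sheaf $\cG_{w,t}$ vanishes near the origin. The set $\{\varphi_j\geq t\}$ meets a ray in a compact interval if $\kappa\leq h_j<0$, and otherwise in a closed half-line or not at all. So the direct image of $\cW\to\cG_{w,t}$ along the rays of the punctured disc is $F_{<0}\to F_{<0}/F_{<\kappa}$. The long exact sequence gives the second statement.
\end{proof}

\begin{prop}\label{prop:key}
After a further isotopy through hyperbolic fronts which keeps the braid word, the front of Lemma~\ref{lem:normal} has the following properties. For every flag system there is a surjection $\sigma\colon\widehat V\to V$ such that:
\begin{itemize}
\item[(a)] for every region of $h$, with subspace $A$, there is a region of $\widehat h$ whose subspace either equals $\sigma^{-1}(A)$ or is mapped isomorphically onto $A$;
\item[(b)] there are directions $\theta_0,\vartheta_0$ such that $\sigma^{-1}(A)$ belongs to the flag $\widehat F(\vartheta_0,\cdot)$ for every $A$ in the complete flag $F(\theta_0,\cdot)$.
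\end{itemize}
The regions, the alternative in \textup{(a)} and the directions do not depend on the flag system.
\end{prop}

\begin{proof}
\emph{The map $\sigma$.} By (N1), $H^1(\partial,F_{<0})=P_+\oplus P_-$, where $P_\pm=H^1_c(J_\pm,F_{<0})$. Let $\sigma_\pm\colon P_\pm\to V$ be the natural maps. They are onto, since $F_{<0}=V$ near $\pm\pi/2$. By (N2), the stalks of $F_{<0}$ on $J_+$ increase up to $V$ and then decrease. Splitting these two flags simultaneously shows that $\sigma_+$ is an isomorphism. So $\widehat V\cong P_-$ by Lemma~\ref{lem:circle}, and we put $\sigma=\sigma_-$.

\emph{The isotopy.} On $J_\pm$ let $c(\theta)=|\sin\theta|-\frac14$, so that $c>0$ and $c''+c<0$. Write negative heights as $-(cv)^2$, with $v>0$. By (N2) and (N3), every region contains a point $(\theta_*,v_*)$ of negative height with $\theta_*\in J_\pm$. Choose one in each region. Choose also a direction $\theta_0$ near $\pi/2$ without crossings, and add one such point over $\theta_0$ for each member of $F(\theta_0,\cdot)$. After multiplying all heights by a constant, we have $v_*>2$ for all the chosen points.

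For small $\eps>0$, let $\psi$ be smooth and concave with $\psi'>0$, equal to $v$ for $v\leq\frac12$ and to $1+\eps v$ for $v\geq2$. Replace each negative strand $-(cv_j)^2$ by $-(c\,\psi(v_j))^2$. This is a reparametrisation of heights, so it keeps the braid word and the sheaf $F_{<0}$. For $h=-u^2$, hyperbolicity means $u''+u<0$. It is preserved, because
\[(c\,\psi(v))''+c\,\psi(v)=\psi'(v)\big((cv)''+cv\big)+\big(\psi(v)-v\psi'(v)\big)(c''+c)+c\,\psi''(v)\,v'^2\]
and $\psi-v\psi'\geq0$. The same holds for convex combinations of $\psi$ with the identity, which give the isotopy.

\emph{The subspaces.} Let $(\theta_*,v_*)$ be a chosen point over $J_\pm$, and let $A$ be its subspace. Put
\[\ell(\theta)=\pm\sin\theta-\tfrac14\cos(\theta-\theta_*).\]
Choose $\vartheta$ so that $-\re(we^{i\theta})$ is a positive multiple of $\ell$; it depends only on $\theta_*$. Then choose $t>0$ so that $\kappa=-\big(\psi(v_*)\max(0,\ell)\big)^2$ in Lemma~\ref{lem:circle}.

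On $J_\pm$ we have $\ell=c+\frac14(1-\cos(\theta-\theta_*))>0$. So on the antipodal arc $J_\mp$ we have $\ell<0$ and $\kappa=0$. On $J_\pm$, the strand $j$ lies below $\kappa$ if and only if
\[v_j(\theta)-v_*>\frac{1+\eps v_*}{\eps}\cdot\frac{1-\cos(\theta-\theta_*)}{4c(\theta)} .\]
For small $\eps$, this defines a small open interval around $\theta_*$ if the strand passes below the chosen point, and the empty set otherwise. Using a splitting near $\theta_*$, we get
\[H^1(\partial,F_{<\kappa})=A\oplus P_\mp,\]
and the composite $A\to P_\pm\to V$ is the inclusion. By Lemma~\ref{lem:circle}, $\widehat F(\vartheta,t)=\sigma^{-1}(A)$ if $\theta_*\in J_+$. If $\theta_*\in J_-$, then $\sigma$ maps $\widehat F(\vartheta,t)$ isomorphically onto $A$. The result is unchanged by a small variation of $v_*$, so $(\vartheta,t)$ lies in a region of $\widehat h$. This proves (a), and the points over $\theta_0$ give (b).
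\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $\Theta$ be an irregular class at infinity with all slopes $>1$ and $\cE_\Theta\neq\emptyset$. The Fourier transform lifts to an $\breve H$-equivariant isomorphism $\Phi\colon\cE_\Theta\to\cE_{\widehat\Theta}$ which restricts to a cluster isomorphism $\cE^\circ_\Theta\to\cE^\circ_{\widehat\Theta}$. If all slopes are $\geq2$, there are isotopies of $h_\Theta$ and $h_{\widehat\Theta}$ to generic fronts, and a fan for each, such that $\Phi$ maps every stratum onto a stratum.
\end{thm}

\begin{proof}
Suppose first that all slopes are $\geq2$, and let $\Phi$ be as in Proposition~\ref{prop:Phi}. If $n=1$, both varieties are points. Otherwise, up to transport, $\Phi$ is the conic transform of the front of Proposition~\ref{prop:key}. Perturb $\widehat h$ to a generic front with no crossing over $\vartheta_0$. The subspaces in that proposition persist.

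Let $A_0$ belong to the flag at $\theta_0$. Let $A$ be the subspace of any region, and let $\widehat A$ be the corresponding subspace in (a). According to the alternative in (a),
\[\dim\big(\sigma^{-1}(A_0)\cap\widehat A\,\big)=\dim(A_0\cap A)+\dim\ker\sigma\qquad\text{or}\qquad\dim\big(\sigma^{-1}(A_0)\cap\widehat A\,\big)=\dim(A_0\cap A).\]
By (b), the left-hand side is constant on each stratum of the fan at $\vartheta_0$. The numbers $\dim(A_0\cap A)$ define the strata of the fan at $\theta_0$. So, under $\Phi$, the first decomposition refines the second. They have the same number of strata by Lemma~\ref{lem:strata}, so they coincide. In particular $\Phi$ matches the open strata, which are cluster tori by Theorem~\ref{thm:cluster}. Since $\Phi$ preserves $\omega$, it is a cluster isomorphism.

Now let the slopes be arbitrary numbers $>1$. Write $\cF$ for the Fourier transform and $\mathsf T_\lambda$ for the twist which adds $\lambda z^2/2$ to all exponents. They are induced by the elements $(z,w)\mapsto(w,-z)$ and $(z,w)\mapsto(z,w+\lambda z)$ of $\SL_2(\C)$. Let $\mathsf D$ be the dilation $(z,w)\mapsto(-z/\lambda,-\lambda w)$. Multiplying matrices gives
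\begin{equation}\label{eq:SL2}
(\cF\,\mathsf T_{-1/\lambda})\,\cF=\mathsf D\,\mathsf T_{1/\lambda}\,(\cF\,\mathsf T_\lambda).
\end{equation}
A twist adds the same function to all strands, and a dilation acts by an isotopy of fronts. So both give cluster isomorphisms, by Lemma~\ref{lem:tau} and Theorem~\ref{thm:cluster}. The same is true of moving the marked points.

For generic $\lambda$, all slopes of $\mathsf T_\lambda\Theta$ and of $\mathsf T_{-1/\lambda}\widehat\Theta$ are $\geq2$. The first case then applies to the two operations in parentheses in \eqref{eq:SL2}. Solving for $\cF$ gives the required lift.
\end{proof}

\begin{rem}
If all multiplicities are $1$, the statement about cluster tori holds for every equivariant lift, in particular for the isomorphism of \cite{DH24} when that is defined. Indeed, Deodhar tori are then invariant under the connected group $\breve H$. So the divisors $D_k$ are invariant, the $x_j$ are semi-invariant, and the $\chi_k$ are invariant. By mutation, all cluster tori are unions of $\breve H$-orbits.
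\end{rem}

\begin{cor}\label{cor:SL2}
Let $M$ be a nonzero holonomic module over the Weyl algebra. For generic $g\in\SL_2(\C)$, the module $gM$ is a connection on $\mathbb A^1$. For all $g$ with this property, the varieties $\cE^\circ_{\Theta(gM)}$ are cluster isomorphic.
\end{cor}

\begin{proof}
The graded module of $M$ for the Bernstein filtration is supported on finitely many lines. So for generic $g$ the module $gM$ is finitely generated over $\C[z]$, and hence is a connection. Suppose that $gM$ and $g'M$ are connections. By the Bruhat decomposition, $g'g^{-1}$ equals $b$ or $b\,\cF\,b'$, where $b,b'$ are products of a twist and a dilation. The first case is clear. In the second, $b'gM$ and its Fourier transform are both connections on $\mathbb A^1$. By the stationary phase formula \cite{Mal91} all slopes of $b'gM$ are then $>1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

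We give the exponents of $\widehat\Theta$ only up to their coefficients. In each case the dimension is $l+m-n^2$.

\subsection{The case of $\cir{z^{5/2}}$ and $\cir{w^{5/3}}$}
For $\cir{z^{5/2}}$, a flag system consists of five lines $L_i\subset\C^2$, $i\in\Z/5$, with $L_i\neq L_{i+1}$. The fan at $L_1$ has three strata: a torus and the two divisors $L_3=L_1$ and $L_4=L_1$. The five fans give the five cluster tori of type $A_2$. On the other side there are ten flags in $\C^3$, and $5+1-4=10+1-9=2$. By Theorem~\ref{thm:main}, the torus of every zigzag of these ten flags is the Fourier transform of one of the five tori. Explicit formulas for this transform are given in \cite{DH24,DH26}.

\subsection{A case with two slopes}
For $\Theta=\cir{z^4}+\cir{z^3}$ we get eight lines in $\C^2$, and a cluster structure of type $A_5$ with one frozen variable. The class $\widehat\Theta=\cir{w^{4/3}}+\cir{w^{3/2}}$ has rank $5$ and $8+3+18=29$ crossings, and $8+2-4=29+2-25=6$. So the cluster structure attached to this braid on five strands is also of type $A_5$.

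\subsection{A case without half twists}\label{sec:cable}
The class $\Theta=\cir{z^{5/2}+z^{1/4}}$ has rank $4$ and $21$ crossings. It is the class of the operator $(\partial_z^2-\alpha z^3)^2-\beta\partial_z$ for suitable constants $\alpha,\beta$. Its Legendre transform $\cir{w^{5/3}+w^{1/6}}$ has rank $6$ and $41$ crossings. On the first side some pairs of strands cross once in two turns, and on the second side once in three turns. So neither braid contains a half twist, even after an isotopy. Theorems~\ref{thm:cluster} and~\ref{thm:main} show that both varieties, of dimension $21+1-16=41+1-36=6$, are nevertheless cluster varieties, and that the Fourier transform identifies their cluster structures.

\end{document}
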